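# Four Hankel determinants and the punctured hexagon: a short proof of the Okada–Krattenthaler theorem and conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okada and Krattenthaler counted the rhombus tilings of a hexagon with its central unit triangle removed. They did so by proving that a certain sum of products of Schur functions equals a product of four rectangular Schur functions. We prove this identity by writing the sum as one determinant and making that determinant triangular. The proof uses no Pfaffians and no Littlewood–Richardson decompositions, and it treats both parities at once. It also proves the symmetric generalization that Okada and Krattenthaler conjectured.

## 1. Results and previous work

Let $a,b$ be positive integers of the same parity, and put
$$m=\frac{a+b}{2},\qquad d=\frac{b-a}{2}.$$
Let $I=\{i_1<\dots<i_{a+1}\}$ be a subset of $\{-m,\dots,m\}$ that contains $0$, and write $I\setminus\{0\}=\{i^*_1<\dots<i^*_a\}$. Define partitions $\lambda=\lambda(I)$ and $\mu=\mu(I)$ through their conjugates:
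$$\lambda'_h=d+i^*_{a+1-h}+h\quad(1\le h\le a),\qquad \mu'_h=d-i_h+h-1\quad(1\le h\le a+1).\tag{1}$$
We write $(p^q)$ for the partition with $q$ parts equal to $p$.

**Theorem 1.** *Let $X=(x_1,\dots,x_n)$, and let $u,v$ be two further variables. Summing over all sets $I$ as above,*
$$
\begin{aligned}
\sum_I s_{\lambda(I)}(X,u,v)\,s_{\mu(I)}(X)
={}&s_{((\lfloor a/2\rfloor+1)^{\lfloor b/2\rfloor})}(X)\;
s_{(\lceil a/2\rceil^{\lceil b/2\rceil})}(X,u)\\
&\times s_{(\lceil a/2\rceil^{\lceil b/2\rceil})}(X,v)\;
s_{(\lfloor a/2\rfloor^{\lfloor b/2\rfloor+1})}(X,u,v).
\end{aligned}\tag{2}
$$

The case $v=0$ is the main theorem of Okada and Krattenthaler [OK, Theorem 3]. The general case is their Conjecture 5.

For example, if $a=b=1$, the sets are $\{-1,0\}$ and $\{0,1\}$, and (2) reads
$$h_2(X)+e_2(X,u,v)=(e_1(X)+u)(e_1(X)+v).$$
(In [OK] the position of $0$ is recorded by $i_{k+1}=0$. The range of $k$, printed in the arXiv version as $1\le k\le a+1$, is to be read as $0\le k\le a$.)

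Let
$$B(\alpha,\beta,\gamma)=\prod_{i=1}^{\alpha}\prod_{j=1}^{\beta}\prod_{k=1}^{\gamma}\frac{i+j+k-1}{i+j+k-2}$$
be the number of plane partitions in an $\alpha\times\beta\times\gamma$ box. Theorem 1 implies the following enumeration.

**Theorem 2** ([OK, Theorem 1]). *Let $a,b,c$ be positive integers of the same parity. The number of rhombus tilings of the hexagon with sides $a,b+1,c,a+1,b,c+1$, with its central unit triangle removed, is*
$$
B\bigl(\lceil\tfrac a2\rceil,\lceil\tfrac b2\rceil,\lceil\tfrac c2\rceil\bigr)\,
B\bigl(\lceil\tfrac {a+1}2\rceil,\lfloor\tfrac b2\rfloor,\lceil\tfrac c2\rceil\bigr)\,
B\bigl(\lceil\tfrac a2\rceil,\lceil\tfrac {b+1}2\rceil,\lfloor\tfrac c2\rfloor\bigr)\,
B\bigl(\lfloor\tfrac a2\rfloor,\lceil\tfrac b2\rceil,\lceil\tfrac {c+1}2\rceil\bigr).\tag{3}
$$

### Previous proofs

The only proof of the case $v=0$ of (2) known to me is the original one. It has three stages:

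1. The minor summation formula of Ishikawa and Wakayama [IW] turns the sum into a Pfaffian.
2. That Pfaffian is reduced to a determinant, which is split into two Pfaffians in a way that depends on the parity of $b$.
3. The four resulting Pfaffians are evaluated by further minor summations and by Okada's decomposition of a product of two rectangular Schur functions [O].

The authors remark that they could not extend the last two stages to general $v$. To my knowledge their conjecture has not been proved before.

Theorem 2 has several other proofs. Ciucu [C] treated $b=c$. Helfgott and Gessel [HG] treated $a=b=c$, the case posed by Propp. Ciucu, Eisenkölbl, Krattenthaler and Zare [CEKZ] allowed a central triangle of any size, evaluating determinants by identification of factors. Rosengren [R] allowed any position of the triangle, using Selberg integrals and Askey–Wilson polynomials.

The simplest earlier proof of Theorem 2 that I know is due to Ciucu and Krattenthaler [CK]. It starts from a conjectured product formula for a larger family of regions and verifies it inductively by Kuo's graphical condensation. The papers [CEKZ, CK, R] cover more regions than we do, but they do not give the Schur function identity.

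### What is new

We show that (2) is a special case of an identity for an arbitrary Laurent polynomial (Proposition 3). Its proof is one application of the Cauchy–Binet formula followed by row operations, and the four factors appear on the diagonal. This replaces all three stages above and proves the conjecture with no extra work.

Beyond linear algebra, the proof of Theorem 1 uses only the dual Jacobi–Trudi formula. The passage from tilings to Schur functions follows [OK] and is proved again in Section 4. No result of [OK] is assumed.

## 2. A factorization into four Hankel determinants

For a Laurent polynomial $\varphi$ in $z$, let $\varphi_k$ denote the coefficient of $z^{-k}$. Put
$$H_p(\varphi)=\det(\varphi_{i+j-1})_{1\le i,j\le p},\qquad H_0(\varphi)=1.$$

**Proposition 3.** *Let $f$ be a Laurent polynomial over a commutative ring, let $u,v$ be elements of that ring, and put $g=(z+u)(z+v)f$. For every $a\ge1$,*
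$$
\begin{aligned}
&\sum_I\ \det(g_{i+j})_{i\in I\setminus\{0\},\ 0\le j<a}\ \det(f_{k-i})_{i\in I,\ 1\le k\le a+1}\\
&\qquad=H_{\lfloor a/2\rfloor+1}(f)\;H_{\lceil a/2\rceil}\bigl((z+u)f\bigr)\;H_{\lceil a/2\rceil}\bigl((z+v)f\bigr)\;H_{\lfloor a/2\rfloor}(g).
\end{aligned}\tag{4}
$$
*Here $I$ runs over the $(a+1)$-element subsets of $\mathbb Z$ containing $0$, and rows and columns are in increasing order. Only finitely many terms are nonzero.*

We need two observations. The first is the classical construction of Padé denominators, or orthogonal polynomials [Sz, §2.2].

Suppose that we work over a field and that $H_p(\varphi)\ne0$. Then there is a monic polynomial $P=P_p[\varphi]$ of degree $p$ with
$$(P\varphi)_1=\dots=(P\varphi)_p=0,\qquad (P\varphi)_{p+1}=\eta_p(\varphi):=\frac{H_{p+1}(\varphi)}{H_p(\varphi)}.\tag{5}$$
Indeed, the first $p$ conditions form a linear system with determinant $H_p(\varphi)$ for the lower coefficients of $P$. Adding the corresponding multiples of the first $p$ columns of $H_{p+1}(\varphi)$ to its last column turns that column into $(0,\dots,0,(P\varphi)_{p+1})^T$. This gives the last equality.

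For the second observation, write $\varphi=\varphi^++\varphi^-$, where $\varphi^+$ is a polynomial and $\varphi^-$ contains only negative powers of $z$. Define the linear operator
$$S\varphi=\varphi^--\varphi^+ .$$
This is essentially the Hilbert transform on the circle, and the cancellation of mixed terms below is of the kind familiar from Cotlar's identity for that transform.

**Lemma 4.** *Let $F,G$ be polynomials, and put $\Phi=Ff$ and $\Psi=Gf$. If $G\Phi^-$ and $F\Psi^-$ contain no positive powers of $z$, then*
$$f\cdot S(FGf)=\Phi^-\Psi^--\Phi^+\Psi^++\kappa f$$
*for some $\kappa$ independent of $z$.*

*Proof.* We have $FGf=F\Psi^++F\Psi^-=G\Phi^++G\Phi^-$. By the hypothesis,
$$(FGf)^-=F\Psi^-+\text{const},\qquad (FGf)^+=G\Phi^++\text{const}.$$
Subtracting and multiplying by $f$ gives $f\cdot S(FGf)=\Phi\Psi^--\Psi\Phi^++\kappa f$. The two terms $\Phi^+\Psi^-$ cancel. ∎

*Proof of Proposition 3.* Choose $N\ge a+2$ such that $f_k=0$ for $|k|>N$. Both sides of (4) are integer polynomials in $u,v,f_{-N},\dots,f_N$. We may therefore take these to be independent indeterminates and work in their field of rational functions.

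Then $H_p(\varphi)\neq0$ for $1\le p\le a$ and each $\varphi\in\{f,(z+u)f,(z+v)f,g\}$. To see this, specialize to $u=v=0$ and take for $f$ the monomial that makes $\varphi=z^{-p}$, so that $H_p(\varphi)=\pm1$. Thus (5) is available for all four choices of $\varphi$.

**Step 1: the sum is a determinant.** Let $M$ be the square matrix whose rows list the coefficients of $z^{-1},\dots,z^{-a-1}$ in
$$f,\quad f\cdot S(g),\quad f\cdot S(zg),\quad\dots,\quad f\cdot S(z^{a-1}g).$$
Then $M=UV$, where $V=(f_{k-i})_{i\in\mathbb Z,\,1\le k\le a+1}$ and column $i$ of $U$ lists the coefficients of $z^{-i}$ in
$$1,\quad S(g),\quad S(zg),\quad\dots,\quad S(z^{a-1}g).$$
Only finitely many columns of $U$ are nonzero.

The minor of $U$ on a set $I$ of $a+1$ columns vanishes unless $0\in I$. Suppose that $0\in I$ and that $I$ has $\nu$ negative elements. Expansion along the first row contributes the sign $(-1)^\nu$. The operator $S$ changes the sign of exactly $\nu$ of the remaining columns. These signs cancel, so the minor equals $\det(g_{i+j})_{i\in I\setminus\{0\},\,0\le j<a}$. By Cauchy–Binet, $\det M$ is the left side of (4).

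**Step 2: row operations make $M$ triangular.** For each $j=0,\dots,a-1$, choose $F$ and $G$ as in the table. The leading terms of $\Phi^-=(Ff)^-$ and $\Psi^-=(Gf)^-$ are given by (5).

| | $j=2p$ | $j=2p+1$ |
|---|---|---|
| $F$ | $(z+u)\,P_p[(z+u)f]$ | $(z+u)(z+v)\,P_p[g]$ |
| $G$ | $(z+v)\,P_p[(z+v)f]$ | $P_{p+1}[f]$ |
| $\deg F,\ \deg G$ | $p+1,\ p+1$ | $p+2,\ p+1$ |
| leading term of $\Phi^-$ | $\eta_p((z+u)f)\,z^{-p-1}$ | $\eta_p(g)\,z^{-p-1}$ |
| leading term of $\Psi^-$ | $\eta_p((z+v)f)\,z^{-p-1}$ | $\eta_{p+1}(f)\,z^{-p-2}$ |

In both columns $G\Phi^-$ and $F\Psi^-$ have no positive powers of $z$, so Lemma 4 applies. Also, in both columns $FGf=Q_jg$, where $Q_j$ is monic of degree $j$.

Replace each $z^jg$ by $Q_jg$ in the definition of $M$. This is a unitriangular row operation, so it preserves $\det M$. By Lemma 4, row $j+2$ now lists the coefficients of $z^{-1},\dots,z^{-a-1}$ in
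$$\Phi^-\Psi^--\Phi^+\Psi^++\kappa f.$$
The polynomial $\Phi^+\Psi^+$ contributes nothing. We remove $\kappa f$ by subtracting a multiple of the first row. What remains is $\Phi^-\Psi^-$, whose highest power of $z$ is $z^{-j-2}$.

The matrix is therefore upper triangular. Its diagonal consists of the first $a+1$ terms of the sequence
$$\eta_0(f),\quad \eta_0((z+u)f)\,\eta_0((z+v)f),\quad \eta_0(g)\,\eta_1(f),\quad \eta_1((z+u)f)\,\eta_1((z+v)f),\quad \eta_1(g)\,\eta_2(f),\quad\dots$$
There are $\lceil a/2\rceil$ even and $\lfloor a/2\rfloor$ odd values of $j$. Since $\eta_0(\varphi)\cdots\eta_{p-1}(\varphi)=H_p(\varphi)$, the product of the diagonal entries is the right side of (4). ∎

## 3. Proof of Theorem 1

The dual Jacobi–Trudi formula [M, I (3.5)] states that
$$s_\lambda=\det(e_{\lambda'_h-h+j})_{1\le h,j\le p}\qquad\text{whenever }\lambda_1\le p.\tag{6}$$
Here $e_k$ is the elementary symmetric function, and $e_k=0$ for $k<0$.

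Apply Proposition 3 to $f=z^{d-1}\prod_{l=1}^n(1+x_l/z)$. Then
$$f_k=e_{d-1+k}(X),\qquad g_k=e_{d+1+k}(X,u,v),$$
$$((z+u)f)_k=e_{d+k}(X,u),\qquad ((z+v)f)_k=e_{d+k}(X,v).$$

**The left side of (4).** Note that $d+a=m$. An element $i<-m$ of $I$ gives a zero row in the first determinant, and an element $i>m$ gives a zero row in the second. So only subsets of $\{-m,\dots,m\}$ contribute.

For such a set, (1) and (6) show that the second determinant is $s_{\mu(I)}(X)$. They also show that the first determinant, with its rows reversed, is $s_{\lambda(I)}(X,u,v)$. Hence the left side of (4) is $(-1)^{\binom a2}$ times the left side of (2).

**The right side of (4).** If $\varphi_k=e_{t+k}(Y)$ for all $k$ and $t+p\ge0$, then reversing the rows and using (6) gives
$$H_p(\varphi)=(-1)^{\binom p2}s_{(p^{\,t+p})}(Y).$$
We have $d+\lfloor a/2\rfloor=\lfloor b/2\rfloor$ and $d+\lceil a/2\rceil=\lceil b/2\rceil$. So the four Hankel determinants in (4) are, up to sign, the four Schur functions in (2).

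The two middle signs are equal. With $r=\lfloor a/2\rfloor$, the total sign is therefore
$$(-1)^{\binom{r+1}2+\binom r2}=(-1)^r=(-1)^{\binom a2}.$$
This is the same sign as on the left, and (2) follows. ∎

## 4. Proof of Theorem 2

Put $n=(b+c)/2$. Number the lattice lines parallel to the side $a$ by $t=0,\dots,2n+1$, starting at that side. The lattice lines parallel to the side $c+1$ cut the hexagon into strips, which we number $y=0,\dots,a+b$, starting at the side $c+1$.

Each unit edge parallel to the side $a$ now has coordinates $(t,y)$:

- The side $a$ consists of the edges $(0,0),\dots,(0,a-1)$.
- The side $a+1$ consists of the edges $(2n+1,b),\dots,(2n+1,a+b)$.
- The central triangle lies in the middle strip of each of the three directions. It points towards the side $a$, and its base is the edge $(n+1,m)$.

In a tiling, follow the chains of rhombi that are joined along edges parallel to the side $a$. This is the standard bijection between tilings and families of vertex-disjoint paths with steps $(1,0)$ and $(1,1)$. The paths start at the $a$ edges of the side $a$ and at the base of the removed triangle. They end at the edges of the side $a+1$.

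Cut the paths at $t=n+1$. There they occupy the positions $y=m+i$, $i\in I$, for an $(a+1)$-element set $I\subseteq\{-m,\dots,m\}$ containing $0$. For fixed $I$, the $a$ paths before the cut and the $a+1$ paths after it are chosen independently.

Disjoint paths preserve their order. So, by the Lindström–Gessel–Viennot lemma [St, Theorem 1.2], each of the two families is counted by the determinant of the numbers of single paths from its starting points to its end points. Writing $1^n$ for $n$ variables equal to $1$, these numbers are
$$(0,\,a-j)\to(n+1,\,m+i^*_{a+1-h}):\qquad\binom{n+1}{d+i^*_{a+1-h}+j}=e_{\lambda'_h-h+j}(1^{n+1}),$$
$$(n+1,\,m+i_h)\to(2n+1,\,b+k-1):\qquad\binom{n}{d-i_h+k-1}=e_{\mu'_h-h+k}(1^{n}).$$
By (6), the number of tilings is
$$\sum_I s_{\lambda(I)}(1^{n+1})\,s_{\mu(I)}(1^n).$$

Apply Theorem 1 with $X=1^n$, $u=1$, $v=0$, and use the classical evaluation $s_{(p^q)}(1^N)=B(p,q,N-q)$ for $N\ge q$ [M, I.5, Example 13]. The number of tilings becomes
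$$
B\bigl(\lfloor\tfrac a2\rfloor+1,\lfloor\tfrac b2\rfloor,\lceil\tfrac c2\rceil\bigr)\,
B\bigl(\lceil\tfrac a2\rceil,\lceil\tfrac b2\rceil,\lfloor\tfrac c2\rfloor+1\bigr)\,
B\bigl(\lceil\tfrac a2\rceil,\lceil\tfrac b2\rceil,\lfloor\tfrac c2\rfloor\bigr)\,
B\bigl(\lfloor\tfrac a2\rfloor,\lfloor\tfrac b2\rfloor+1,\lceil\tfrac c2\rceil\bigr).
$$
Put $(\alpha,\beta,\gamma)=(\lceil a/2\rceil,\lceil b/2\rceil,\lceil c/2\rceil)$ and $\varepsilon=(-1)^a$. Both this product and (3) are rearrangements of
$$B(\alpha,\beta,\gamma)\,B(\alpha+\varepsilon,\beta,\gamma)\,B(\alpha,\beta+\varepsilon,\gamma)\,B(\alpha,\beta,\gamma+\varepsilon).$$
This proves Theorem 2. ∎

**Remark.** Suppose instead that $a\equiv b\not\equiv c\pmod 2$. Put $n=(b+c+1)/2$, and remove the unit triangle with base $(n,m)$ that points towards the side $a$. Cutting the paths at $t=n$ shows that there are $\sum_I s_{\lambda(I)}(1^n)s_{\mu(I)}(1^n)$ tilings. By Theorem 1 with $u=v=0$, this number is
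$$
B\bigl(\lfloor\tfrac a2\rfloor+1,\lfloor\tfrac b2\rfloor,\lfloor\tfrac c2\rfloor+1\bigr)\,
B\bigl(\lceil\tfrac a2\rceil,\lceil\tfrac b2\rceil,\lceil\tfrac c2\rceil\bigr)^2\,
B\bigl(\lfloor\tfrac a2\rfloor,\lfloor\tfrac b2\rfloor+1,\lfloor\tfrac c2\rfloor\bigr),
$$
which is the other enumeration in [OK], their Theorem 4.

## References

[C] M. Ciucu, *Enumeration of lozenge tilings of punctured hexagons*, J. Combin. Theory Ser. A 83 (1998), 268–272.

[CEKZ] M. Ciucu, T. Eisenkölbl, C. Krattenthaler and D. Zare, *Enumeration of lozenge tilings of hexagons with a central triangular hole*, J. Combin. Theory Ser. A 95 (2001), 251–334; arXiv:math/9912053.

[CK] M. Ciucu and C. Krattenthaler, *A dual of MacMahon's theorem on plane partitions*, Proc. Natl. Acad. Sci. USA 110 (2013), 4518–4523; arXiv:1210.5506.

[HG] H. A. Helfgott and I. M. Gessel, *Enumeration of tilings of diamonds and hexagons with defects*, Electron. J. Combin. 6 (1999), R16.

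[IW] M. Ishikawa and M. Wakayama, *Minor summation formula of Pfaffians*, Linear and Multilinear Algebra 39 (1995), 285–305.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[O] S. Okada, *Applications of minor summation formulas to rectangular-shaped representations of classical groups*, J. Algebra 205 (1998), 337–367.

[OK] S. Okada and C. Krattenthaler, *The number of rhombus tilings of a "punctured" hexagon and the minor summation formula*, Adv. Appl. Math. 21 (1998), 381–404; arXiv:math/9712203.

[R] H. Rosengren, *Selberg integrals, Askey–Wilson polynomials and lozenge tilings of a hexagon with a triangular hole*, J. Combin. Theory Ser. A 138 (2016), 29–59; arXiv:1503.00971.

[St] J. R. Stembridge, *Nonintersecting paths, Pfaffians, and plane partitions*, Adv. Math. 83 (1990), 96–131.

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
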